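\documentclass[11pt]{article}

\usepackage[margin=1.15in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Inn}{Inn}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Sur}{Sur}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Prob}{\mathbf P}
\newcommand{\Exp}{\mathbf E}
\newcommand{\rt}{\rtimes}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
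\newcommand{\cM}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\newcommand{\normal}{\trianglelefteq}
\newcommand{\qbinom}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\title{A Short Proof of the Sharp Generator-Rank Tail\\ in the Sawin--Wood Model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Shusterman and Zimmerman that a
random group $X$ with the Sawin--Wood law $\nu_{\Gamma,n,U}$ satisfies
\[
 \Prob(d_\Gamma(X)\ge r)=Ce^{-\kappa r^2-\zeta r}\bigl(1+O(e^{-\eps r})\bigr),
\]
with the same hypotheses and the same explicit constants. In a minimal
finite quotient of large rank, the unsuccessful lifts of a generating
tuple define many homomorphisms, and we apply Markov's inequality
directly to their number. This replaces the structure theory of crowns.
The strict gap between the main term and the error comes from an
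elementary argument with one Sylow subgroup.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and basic notation}

Sawin and Wood \cite{SW} introduced a measure $\nu_{\Gamma,n,U}$ as the
conjectural law of the prime-to-$|\Gamma|$ unramified Galois group of a
random $\Gamma$-extension of a global field. Shafarevich asked whether
unramified Galois groups of number fields are topologically finitely
generated, and one can ask the same of the model. Pagano and Shusterman
\cite{PS} proved almost-sure finite generation for a wide class of random
profinite groups, and found the asymptotic distribution of the generator
rank in the Liu--Wood model. Shusterman and Zimmerman
\cite[Theorem~1.1]{SZ} then determined the exact tail of the rank for
$\nu_{\Gamma,n,U}$. Both papers rest on crown theory. Our purpose is to
prove the last result more simply.

Let $\Gamma\ne1$ be a finite group and let $n\ge1$ be prime to
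$|\Gamma|$. Let $U$ be a nonempty finite multiset of conjugacy classes of
$\Gamma$, with representatives $\gamma_E\in E$. As in \cite{SW,SZ}, we
assume the \emph{fixed-vector condition}: if $p\mid n$ is prime, then each
nonzero finite $\F_p[\Gamma]$-module has a nonzero vector fixed by some
$\gamma_E$.

A $\Gamma$-group will mean a finite group of order prime to $|\Gamma|$
with an action of $\Gamma$, or an inverse limit of such groups.
Homomorphisms are continuous. For a $\Gamma$-group $G$, we write $G_\Gamma$
for its largest quotient with trivial action, and $d_\Gamma(G)$ for the
least number of $\Gamma$-orbits that generate it topologically. The sets
of equivariant homomorphisms and epimorphisms are $\Hom_\Gamma$ and
$\Sur_\Gamma$. For a finite group $J$, let $d(J)$ be its least number of
generators. For such a $J$ and a finite $\Gamma$-group $H$, put
\[
 h(J)=|H^2(J,\Z/n)|,\qquad
 w_U(H)=\frac{\prod_{E\in U}|H^{\gamma_E}|}{|H^\Gamma|},
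\]
where $\Z/n$ has the trivial action.

An \emph{orientation} of $G$ is a class in $H_3(G,\Z/n)^\Gamma$. The
probability measure $\nu_{\Gamma,n,U}$ lives on oriented profinite
$\Gamma$-groups $X$ with finitely many open subgroups of each index. It is
defined by its moments \cite[Theorem~1.8]{SW}: the expected number of
orientation-preserving $\Gamma$-epimorphisms from $X$ to a finite oriented
$\Gamma$-group $H$ is
\begin{equation}\label{eq:oriented}
 \frac{h(H\rt\Gamma)}{|H^3(H\rt\Gamma,\Z/n)|\,w_U(H)}
 \quad\text{if }H_\Gamma=1,\qquad\text{and }0\text{ otherwise}.
\end{equation}

Let $\cI$ consist of the nontrivial irreducible $\F_p[\Gamma]$-modules, up
to isomorphism, for all primes $p\nmid|\Gamma|$. For $V\in\cI$ of
characteristic $p$, let $V^\vee$ be its $\F_p$-dual, and put
\[
 q_V=|\End_\Gamma(V)|,\qquad \tau_V=\dim_{\F_{q_V}}V,\qquad
 u_V=\sum_{E\in U}\dim_{\F_{q_V}}V^{\gamma_E}.
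\]
Write $\eta_q(k)=\prod_{i=1}^k(1-q^{-i})$ and $\eta(q)=\eta_q(\infty)$.
When $p\mid n$ and $V\simeq V^\vee$, define $\lambda_V$ by
$q_V^{\lambda_V}=|\Hom_\Gamma(\bigwedge^2_{\F_p}V,\F_p)|$, and put
\[
 a_V=\tfrac12,\qquad b_V=u_V+\tfrac12-\lambda_V,\qquad
 c_V=\eta(q_V)^{-1}\prod_{i\ge0}(1+q_V^{-i-u_V-1+\lambda_V})^{-1}.
\]
For all other $V$, put $a_V=1$, $b_V=u_V$ and $c_V=\eta(q_V)^{-1}$.

\begin{theorem}[Shusterman--Zimmerman]\label{thm:main}
For $V\in\cI$, let
\[
 \kappa_V=a_V\tau_V^2\log q_V,\qquad
 \zeta_V=\tau_V\bigl(b_V-2a_V(\tau_V-1)\bigr)\log q_V.
\]
Let $\kappa=\min_{V\in\cI}\kappa_V$, let $\cM$ be the set of modules
attaining this minimum, and let
\[
 \zeta=\min_{V\in\cM}\zeta_V,\qquad
 C=\sum_{\substack{V\in\cM\\ \zeta_V=\zeta}}
   c_Vq_V^{\,b_V(\tau_V-1)-a_V(\tau_V-1)^2}.
\]
These are well-defined real numbers, with $\kappa>0$ and $C>0$. If $X$ has
law $\nu_{\Gamma,n,U}$, then for some $\eps=\eps(\Gamma,n,U)>0$,
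\[
 \Prob\bigl(d_\Gamma(X)\ge r\bigr)
 =Ce^{-\kappa r^2-\zeta r}\bigl(1+O_{\Gamma,n,U}(e^{-\eps r})\bigr)
\]
as $r\to\infty$ through the integers. This formula also holds for
$\Prob(d_\Gamma(X)=r)$, and $d_\Gamma(X)$ is almost surely finite.
\end{theorem}

The proof is in Section~\ref{sec:proof}. It uses no result of \cite{PS}
or \cite{SZ}.

\subsection{Comparison with the earlier proof}

We keep the plan of \cite{PS,SZ}. The main term comes from elementary
abelian quotients, and the error is bounded by the moments of certain
fiber powers. The main-term calculation in Section~\ref{subsec:modules} is
a condensed form of \cite[Section~3.2]{SZ}. The simplifications are in
the error bound, which occupies Sections~3.3--3.5 of that paper.
\begin{enumerate}
\item The earlier proof uses the crown splitting lemmas to identify a
minimal quotient of large rank with a crown-based power. It then bounds
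the multiplicity, conjugates $\Gamma$ into a normal form, and counts
automorphisms. We never determine the structure of the minimal quotient.
Proposition~\ref{prop:many} constructs the required epimorphisms directly.
\item The earlier proof of the gap in the quadratic exponent splits
according to the parity of $|\Gamma|$, and uses the Feit--Thompson and
Fong--Swan theorems. Proposition~\ref{prop:gap} needs neither the split
nor these theorems.
\item Abelian and nonabelian chief factors are covered by a single sum.
We do not need the lifting theorem of Lucchini and Thakkar \cite{LT} or
the presentation bounds of Guralnick, Kantor, Kassabov and Lubotzky
\cite{GKKL}.
\end{enumerate}
The classification of finite simple groups is still used, but only
through three standard facts about a nonabelian finite simple group $S$:
\begin{itemize}
\item[(S1)] $d(S)=2$, and hence $|\Aut(S)|\le|S|^2$ \cite{Steinberg,AG};
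\item[(S2)] every subgroup of $\Out(S)$ is generated by three elements
\cite{DVL};
\item[(S3)] the Schur multiplier $H_2(S,\Z)$ has order at most $|S|$
(see the tables in \cite{Atlas}).
\end{itemize}

\section{Moments of the probability measure}

The orientation plays no part in the theorem, so we sum it out.

\begin{proposition}\label{prop:moment}
Almost surely $X_\Gamma=1$. For every finite $\Gamma$-group $H$,
\[
 \Exp|\Sur_\Gamma(X,H)|
 =\mathbf 1_{H_\Gamma=1}\frac{h(H\rt\Gamma)}{w_U(H)}\le h(H\rt\Gamma).
\]
\end{proposition}

\begin{proof}
An epimorphism $X\to H$ preserves orientations for exactly one orientation
of $H$. Since $(n,|\Gamma|)=1$, the group
$H^3(H\rt\Gamma,\Z/n)=H^3(H,\Z/n)^\Gamma$ is dual to
$H_3(H,\Z/n)^\Gamma$. Summing \eqref{eq:oriented} over orientations
therefore gives the equality, and $w_U(H)\ge1$ because $U\ne\varnothing$.
Each of the countably many $H$ with $H_\Gamma\ne1$ is a quotient of $X$
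with probability zero, which proves the first assertion.
\end{proof}

The $\Gamma$-generating $s$-tuples of the finite $\Gamma$-quotients of $X$
form an inverse system of finite sets. Hence $d_\Gamma(X)>s$ if and only
if $d_\Gamma(G)>s$ for some finite $\Gamma$-quotient $G$. In particular,
this event is measurable.

\section{Proof of the tail asymptotic}\label{sec:proof}

Throughout, $s=r-1$ is large, and implied constants depend only on
$\Gamma,n,U$.

The number $e^{2\kappa_V}=q_V^{2a_V\tau_V^2}$ is a positive power of the
characteristic of $V$. Thus each integer equals $e^{2\kappa_V}$ for at
most $|\Gamma|$ modules $V$. As $\cI\ne\varnothing$, it follows that
$\kappa$ exists and is positive, and that $\cM$ is finite. So $\zeta$
exists and $C>0$. Put $M_0=e^{2\kappa}+1\in\Z$. Our infinite sums will be
estimated by
\begin{equation}\label{eq:sum}
 \sum_{M\ge M_0}M^{-y}\le M_0^{2-y}\sum_{M\ge2}M^{-2}\le M_0^{2-y}
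 \qquad(y\ge2).
\end{equation}
Call a nonnegative quantity \emph{negligible} if it is at most
$M_0^{-s^2/2+O(s)}$. Since $\frac12\log M_0>\kappa$, a negligible quantity
is $O(e^{-\kappa r^2-\zeta r-r})$.

For a finite abelian group $N$ of squarefree exponent, let
$N^*=\Hom(N,\Z/n)$, and let $\Alt(N)$ be the group of alternating
$\Z/n$-valued forms on $N$. The universal coefficient theorem gives an
$\Aut(N)$-equivariant exact sequence
\begin{equation}\label{eq:uct}
 0\longrightarrow N^*\longrightarrow H^2(N,\Z/n)
  \longrightarrow\Alt(N)\longrightarrow0.
\end{equation}
If $N$ has prime exponent $p$, then $N^*\simeq N^\vee$ for $p\mid n$, and
$N^*=0$ otherwise.

\subsection{Calculating the contribution of the irreducible modules}
\label{subsec:modules}

For $V\in\cI$, put
\[
 m_V=\dim_{\F_{q_V}}\Hom_\Gamma(X,V)<\infty,\qquad k_V=s\tau_V+1,\qquad
 \cE_V=\{m_V\ge k_V\}.
\]
Thus $\cE_V$ is the event $|\Hom_\Gamma(X,V)|>|V|^s$. It implies
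$d_\Gamma(X)>s$, since a $\Gamma$-homomorphism is determined by its values
on $\Gamma$-generators. We write $\qbinom mk_q$ for the number of
$k$-dimensional subspaces of $\F_q^m$.

\begin{lemma}\label{lem:binomial}
For $V\in\cI$ we have $b_V\ge0$ and
\[
 \beta_V(k):=\Exp\qbinom{m_V}{k}_{q_V}
 =\frac{q_V^{-a_Vk^2-b_Vk}}{\eta_{q_V}(k)}.
\]
For $W\in\cI$ different from $V$,
\[
 \Exp\left(\qbinom{m_V}{k}_{q_V}\qbinom{m_W}{l}_{q_W}\right)
 =\beta_V(k)\beta_W(l)\cdot
 \begin{cases}q_V^{kl},&W\simeq V^*,\\ 1,&\text{otherwise}.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $N=V^k\oplus W^l$. A $\Gamma$-homomorphism $X\to N$ is onto exactly
when its $k$ coordinates in $V$ are linearly independent, and so are its
$l$ coordinates in $W$. Hence the product of the two binomial coefficients
is $|\Sur_\Gamma(X,N)|$ divided by $|\GL_k(q_V)|\,|\GL_l(q_W)|$, where
$|\GL_k(q)|=q^{k^2}\eta_q(k)$.

We have $w_U(N)=q_V^{u_Vk}q_W^{u_Wl}$. Since $(N^*)^\Gamma=0$, coprimality
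and \eqref{eq:uct} give $h(N\rt\Gamma)=|\Alt(N)^\Gamma|$. An alternating
form on a direct sum consists of an alternating form on each summand and a
pairing between each two summands. By Schur's lemma, irreducible summands
$V,V'$ have $q_V$ invariant pairings if $V'\simeq V^*$, and only the zero
pairing otherwise. So $|\Alt(V^k)^\Gamma|$ is
$q_V^{\binom k2+\lambda_Vk}$ if $a_V=\frac12$ and is $1$ otherwise, and the
pairings between $V^k$ and $W^l$ give the stated extra factor. Both
formulas now follow from Proposition~\ref{prop:moment}.

Finally, if $a_V=\frac12$, then $\lambda_V\le1$ by Schur's lemma and
$u_V\ge1$ by the fixed-vector condition. Thus $b_V\ge0$ in all cases.
\end{proof}

\begin{proposition}\label{prop:main-term}
We have
$\Prob\bigl(\bigcup_{V\in\cI}\cE_V\bigr)
 =Ce^{-\kappa r^2-\zeta r}\bigl(1+O(2^{-r})\bigr)$.
\end{proposition}

\begin{proof}
\noindent\textbf{1. One module.}
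Fix $V\in\cM$, and drop the subscript $V$ in this step. The $q$-binomial
theorem gives
\[
 \mathbf 1_{m=k}=\sum_{i\ge0}(-1)^iq^{\binom i2}
    \qbinom{k+i}{k}_q\qbinom{m}{k+i}_q.
\]
Take expectations and use
$\qbinom{k+i}{k}_q=q^{ki}\eta_q(k+i)/(\eta_q(k)\eta_q(i))$. This gives
\[
 \Prob(m=k)=\beta(k)\sum_{i\ge0}
 \frac{(-1)^i\,q^{-(2a-1)(ki+i^2/2)-(b+1/2)i}}{\eta_q(i)},
\]
and absolute convergence of this series justifies the interchange. If
$a=1$, the series is $1+O(q^{-k})$. If $a=\frac12$, it is
$\prod_{i\ge0}(1+q^{-i-b-1/2})^{-1}$, by Euler's identity
$\sum_{i\ge0}z^i/\eta_q(i)=\prod_{i\ge0}(1-zq^{-i})^{-1}$ for $|z|<1$
\cite[Corollary~2.2]{Andrews}. By Markov's inequality,
$\Prob(m>k)\le\beta(k+1)\ll q^{-k}\beta(k)$. In both cases, therefore,
\[
 \Prob(m\ge k)=cq^{-ak^2-bk}\bigl(1+O(q^{-k})\bigr).
\]
Substituting $k=k_V=\tau_Vr-(\tau_V-1)\ge r$, we obtain
\begin{equation}\label{eq:one-module}
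 \Prob(\cE_V)=c_Vq_V^{\,b_V(\tau_V-1)-a_V(\tau_V-1)^2}
 e^{-\kappa r^2-\zeta_Vr}\bigl(1+O(2^{-r})\bigr).
\end{equation}

\medskip\noindent\textbf{2. The union.}
For every $V\in\cI$ we have
$\Prob(\cE_V)\le\beta_V(k_V)\le\eta(2)^{-1}e^{-\kappa_Vs^2}$. By
\eqref{eq:sum}, the sum of these bounds over $V\notin\cM$ is negligible.
For distinct $V,W\in\cM$, Lemma~\ref{lem:binomial} and Markov's inequality
give
\[
 \Prob(\cE_V\cap\cE_W)\ll2^{-r}\beta_V(k_V)\ll2^{-r}e^{-\kappa r^2-\zeta r}.
\]
Indeed, if $W\not\simeq V^*$, we only need $\beta_W(k_W)\ll2^{-r}$. If
$W\simeq V^*$, then $q_W=q_V$, $k_W=k_V$, $a_W=1$ and $b_W=u_W\ge1$, so
$q_V^{k_Vk_W}\beta_W(k_W)\ll q_V^{-k_V}\le2^{-r}$. By Bonferroni's
inequalities, the probability of the union is
$\sum_{V\in\cM}\Prob(\cE_V)+O(2^{-r}e^{-\kappa r^2-\zeta r})$.

The terms \eqref{eq:one-module} with $\zeta_V=\zeta$ add up to the main
term. All modules in $\cM$ have the same characteristic $p$, namely the
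prime dividing $e^{2\kappa}$. Moreover,
\[
 \zeta_V+\kappa_V=\tau_V\bigl(b_V+a_V-a_V(\tau_V-1)\bigr)\log q_V
\]
is an integer multiple of $\log p$, because $q_V^{b_V+a_V}$ is an integer
power of $p$ and $a_V\tau_V(\tau_V-1)\in\Z$. So the other terms have
$\zeta_V\ge\zeta+\log2$ and belong to the error.
\end{proof}

\subsection{Counting cohomology classes and generating lifts}

The lemmas of this subsection concern finite groups only. Each is a weak
form of a known result, and has a short proof from (S1)--(S3). The first
follows the reduction to simple groups of Aschbacher and Guralnick
\cite{AG}.

\begin{lemma}\label{lem:H1}
Let $A$ be an irreducible $\F_p[J]$-module on which some minimal normal
subgroup $N$ of the finite group $J$ acts nontrivially. Then
$|H^1(J,A)|\le|A|$.
\end{lemma}

\begin{proof}
Since $A^N=0$, restriction embeds $H^1(J,A)$ in $H^1(N,A)$. By Clifford's
theorem, $A$ is a direct sum of nontrivial irreducible $N$-modules $W$.
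For each $W$, some simple direct factor $S$ of $N$, possibly cyclic, acts
nontrivially. Then $W^S=0$, so $H^1(N,W)$ embeds in $H^1(S,W)$. The last
group has order at most $|W|^{d(S)-1}\le|W|$.
\end{proof}

\begin{lemma}\label{lem:H2}
Let $J$ be a finite group and $N\normal J$.
\begin{enumerate}
\item[(a)] If $N$ is a direct product of nonabelian simple groups, then
$h(J)\le h(J/N)\,|N|$.
\item[(b)] If $N$ is elementary abelian, then
$h(J)\le h(J/N)\,|N|\,|H^1(J/N,N^*)|\,|\Alt(N)^J|$.
\item[(c)] We have $h(J)\le|J|^{d(J)+2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The Lyndon--Hochschild--Serre spectral sequence gives
\[
 h(J)\le h(J/N)\,|H^1(J/N,\Hom(N,\Z/n))|\,|H^2(N,\Z/n)^J|.
\]
In (a), $N$ is perfect and its Schur multiplier is the product of those of
its factors, so (S3) applies. In (b), use \eqref{eq:uct}. For (c), take
$N$ minimal normal and induct on $|J|$. If $N$ is abelian, then
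$|H^1(J/N,N^*)|\le|N|^{d(J)}$ and
$|\Alt(N)^J|\le|\Hom_J(N,N^*)|\le|N|$. So in either case
$h(J)\le h(J/N)|N|^{d(J)+2}$.
\end{proof}

Next comes Gasch\"utz's counting argument \cite{Gaschutz}, in the relative
form of \cite{Lucchini}.

\begin{lemma}\label{lem:gaschutz}
Let $J=\langle\Sigma,w_1,\ldots,w_m\rangle N$ be a finite group, where
$N\normal J$, $\Sigma\subseteq J$ and $m\ge d(J)$. Then at least
$|N|^{m-d(J)}$ tuples $x\in N^m$ satisfy
$\langle\Sigma,x_1w_1,\ldots,x_mw_m\rangle=J$.
\end{lemma}

\begin{proof}
For a subgroup $H\supseteq\Sigma$, the number of $x$ with all
$x_iw_i\in H$ is $|H\cap N|^m$ if $HN=J$, and is $0$ otherwise. By
M\"obius inversion, the number we want is the same for all tuples $(w_i)$
satisfying the hypothesis. We may thus assume that $w_1,\ldots,w_{d(J)}$
generate $J$. Then every $x$ whose first $d(J)$ entries are trivial
qualifies.
\end{proof}

Sharper versions of the last lemma follow from the deeper work in
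\cite{LM,DL}; see \cite[Lemma~5]{LT}. We can afford to lose a fixed power
of $|A|$.

\begin{lemma}\label{lem:lifts}
Let $A$ be a nonabelian minimal normal subgroup of a finite group $J$,
with $C_J(A)=1$. Suppose that $J=\langle\Sigma,g_1,\ldots,g_s\rangle A$,
where $\Sigma\subseteq J$ and $s\ge20$. Then
$H_x:=\langle\Sigma,x_1g_1,\ldots,x_sg_s\rangle$ equals $J$ for at least
$|A|^{s-7}$ tuples $x\in A^s$.
\end{lemma}

\begin{proof}
Write $A=S_1\times\cdots\times S_k$ with all $S_v\simeq S$ simple. Put
$J_1=N_J(S_1)$ and $B=S_2\times\cdots\times S_k$. The group $J_1/A$ embeds
in $\Out(S)\wr\Sym_k$. Subgroups of $\Out(S)^k$ need at most $3k$
generators by (S2), and subgroups of $\Sym_k$ need at most $k-1$ by an
elementary result of Jerrum \cite{Jerrum}. With (S1), this gives
$d(J_1/B)\le5k$.

\medskip\noindent\textbf{1. Making $H_x\cap A$ project onto every factor.}
Form the graph on $\{1,\ldots,k\}$ with an edge $(v,g)$ from $v$ to $v'$
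whenever $g$ is in the list $\Sigma,g_1,\ldots,g_s$ and
$g^{-1}S_vg=S_{v'}$. Choose a spanning tree directed away from $1$, and
let $\sigma_v$ be the product of the labels along its path from $1$ to
$v$. By Schreier's lemma, the elements
$w_{v,g}=\sigma_vg\sigma_{v'}^{-1}$ generate $J_1$ modulo $A$.

Let $x_{i,v}$ denote the $S_v$-coordinate of $x_i$. Consider only those
$x$ with $x_{i,v}=1$ whenever $(v,g_i)$ is a tree edge, and replace each
label $g_i$ by $x_ig_i$. On a tree edge we have
$\sigma_vx_i\sigma_v^{-1}\in B$, so by induction along the tree the cosets
$B\sigma_v$ do not change. Hence, modulo $B$, the element $w_{v,g_i}$ is
multiplied on the left by $\sigma_vx_{i,v}\sigma_v^{-1}\in S_1$, while the
$w_{v,g}$ with labels from $\Sigma$ do not change.

At least $(s-1)k$ of the coordinates $x_{i,v}$ are free. Apply
Lemma~\ref{lem:gaschutz} to $A/B\normal J_1/B$. For at least
$|S|^{(s-6)k}=|A|^{s-6}$ tuples $x$, the new elements $w_{v,g}\in H_x$
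generate $J_1$ modulo $B$. For these tuples, $D=H_x\cap A$ satisfies
$DB=A$. So $D$ projects onto $S_1$, and by the transitivity of $H_x$ onto
every $S_v$.

\medskip\noindent\textbf{2. Discarding the diagonal subgroups.}
By Scott's lemma \cite[p.~328]{Scott}, a subgroup $D\le A$ that projects
onto every factor is the direct product of full diagonal subgroups, one
for each block of a partition of the factors. In our case the partition is
$J$-invariant, so one block determines it. This leaves at most
$2^k|\Aut(S)|^k\le|A|^3$ possibilities for $D$, and each $D\ne A$ has
$|D|\le|A|^{1/2}$. Since $N_A(D)=D$, at most $|D|^s$ tuples $x$ make all
the $x_ig_i$ normalize a given $D$. We therefore discard at most
$|A|^{3+s/2}\le|A|^{s-7}$ tuples. The others have $D=A$, so $H_x=J$, and
there are at least $|A|^{s-6}-|A|^{s-7}\ge|A|^{s-7}$ of them.
\end{proof}

\subsection{Producing many epimorphisms from a group of large rank}

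Put $t=s-11$. From now on, $s$ is so large that $s\ge20$ and
$t\lceil\kappa\rceil\le2^{t-2}$.

\begin{definition}\label{def:pair}
A \emph{test pair} $(A,K)$ consists of a finite $\Gamma$-group $A$ and a
$\Gamma$-stable subgroup $K\ne1$ of $\Aut(A)$, of order prime to
$|\Gamma|$ and containing $\Inn(A)$, such that
\begin{itemize}
\item the only $K\rt\Gamma$-stable subgroups of $A$ are $1$ and $A$;
\item $K_\Gamma=1$, and $\overline K=K/\Inn(A)$ satisfies
$d_\Gamma(\overline K)\le s$.
\end{itemize}
Write $J=\overline K\rt\Gamma$. The group $A$ is characteristically
simple, and there are two cases.

\smallskip\noindent\emph{Abelian case.}
Here $A$ is an irreducible $\F_p[J]$-module. Put $L=A\rt K$,
$q=|\End_J(A)|$ and $\tau=\dim_{\F_q}A$. Put $a=\frac12$ if $A\simeq A^*$
as $J$-modules, and $a=1$ otherwise.

\smallskip\noindent\emph{Nonabelian case.}
Identify $A$ with $\Inn(A)$. Put $L=K$, $\tau=\lceil\kappa\rceil|A|^2$ and
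$a=1$.

\smallskip\noindent
In both cases $L/A=\overline K$, and we put
\[
 Q=|A|^\tau,\qquad j=t\tau,\qquad
 L_i=L\times_{\overline K}\cdots\times_{\overline K}L
 \quad(i\text{ factors}),\qquad L_0=\overline K.
\]
\end{definition}

The value of $\tau$ in the nonabelian case is only a convenient large
number, chosen so that the two cases obey the same estimates. In that case
our assumption on $s$ gives $j\le|A|^t$.

The next proposition is the main step. Its last part adapts the classical
count of generating tuples of direct and crown-based powers
\cite{Hall,DVL2}.

\begin{proposition}\label{prop:many}
Suppose that $X_\Gamma=1$ and $d_\Gamma(X)>s$. Then either $\cE_V$ holds
for some $V\in\cI$, or there is a test pair for which
\begin{equation}\label{eq:many}
 |\Sur_\Gamma(X,L_j)|\ge Q^{t^2}.
\end{equation}
\end{proposition}

\begin{proof}
Let $G$ be a finite $\Gamma$-quotient of $X$ of least order with
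$d_\Gamma(G)>s$. Let $A\le G$ be a minimal normal subgroup of
$\Pi=G\rt\Gamma$, and choose $g_1,\ldots,g_s\in G$ whose images
$\Gamma$-generate $G/A$. Let $c:\Pi\to\Aut(A)$ be the conjugation map and
put $K=c(G)$. Then $(A,K)$ is a test pair unless $K=1$.

\medskip\noindent\textbf{1. Unsuccessful lifts give endomorphisms.}
For $x\in A^s$, put $H_x=\langle\Gamma,x_1g_1,\ldots,x_sg_s\rangle$. Then
$H_xA=\Pi$, but $H_x\ne\Pi$ because $d_\Gamma(G)>s$. Call $x$ \emph{split}
if $H_x\cap A$ is normal in $\Pi$. In that case $H_x\cap A=1$ by the
minimality of $A$, and there is a projection $\rho_x:\Pi\to H_x$ with
kernel $A$. It fixes $\Gamma$ pointwise and induces the identity on
$\Pi/A$. So it restricts to a $\Gamma$-endomorphism of $G$, and
$\rho_x(g_i)=x_ig_i$.

\medskip\noindent\textbf{2. Homomorphisms to $L$.}
If $A$ is abelian, every $x$ is split. The map $z_x(g)=\rho_x(g)g^{-1}$ is
a $\Gamma$-equivariant cocycle $G\to A$ with $z_x(g_i)=x_i$. We obtain
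$|A|^s$ distinct $\Gamma$-homomorphisms
\[
 f_x=(z_x,c):G\longrightarrow A\rt K.
\]
If $K=1$, these map $G$ onto $A$, since $z_x$ inverts $A$. Then $A\in\cI$
because $G_\Gamma=1$. Counting also the zero map, we get
$|\Hom_\Gamma(G,A)|>|A|^s$, so $\cE_A$ holds. We may therefore assume that
$K\ne1$.

If $A$ is nonabelian, Lemma~\ref{lem:lifts} applied to $c(\Pi)$ gives at
least $|A|^{s-7}$ tuples $x$ with $c(H_x)=c(\Pi)$. These are split, since
$H_x$ normalizes $H_x\cap A$. The maps $f_x=c\circ\rho_x:G\to K$ are
distinct because $c$ is injective on $A$. They are onto because
$f_x(G)c(\Gamma)=Kc(\Gamma)$ and, by coprimality, $K\cap c(\Gamma)=1$.

In both cases we have a set $\cF$ of at least $|A|^{t+4}$
$\Gamma$-homomorphisms $G\to L$, all lifting the same epimorphism
$G\to\overline K$.

\medskip\noindent\textbf{3. Combining the homomorphisms.}
Let $0\le i<j$, and suppose that $f_1,\ldots,f_i\in\cF$ define an
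epimorphism $G\to L_i$, with kernel $N$. For $f\in\cF$, the subgroup
$f(N)\le A$ is stable under $\Gamma$ and under $f(G)$, which acts on $A$
as $K$. So $f(N)$ is $A$ or $1$. If $f(N)=A$, then $(f_1,\ldots,f_i,f)$
maps $G$ onto $L_{i+1}$. If $f(N)=1$, then $f$ is induced by a
$\Gamma$-homomorphism $\varphi:L_i\to L$ over $\overline K$. We claim that
at most $|A|^{t+3}$ such maps $\varphi$ occur.

\smallskip\noindent\emph{Abelian case.}
Here $L_i=A^i\rt K$. The restriction of $\varphi$ to $A^i$ is one of the
$q^i\le|A|^t$ elements of $\Hom_J(A^i,A)$. Its restriction to $K$ is given
by a cocycle $J\to A$ that vanishes on $\Gamma$. Since $K\ne1$ acts
faithfully, Lemma~\ref{lem:H1} applies, and there are at most $|A|^2$
cocycles.

\smallskip\noindent\emph{Nonabelian case.}
Write $A\simeq S^k$ with $S$ simple. Here $\varphi$ is onto, so its kernel
is a normal subgroup of $L_i\rt\Gamma$ of index $|A|$ in $A^i$. It is
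therefore the product of all but one of the $i$ copies of $A$. Thus
$\varphi$ is one of $i\le|A|^t$ coordinate projections, followed by a
$\Gamma$-automorphism $\alpha$ of $L$ over $\overline K$. As $C_L(A)=1$,
the restriction of $\alpha$ to $A$ determines $\alpha$. The permutation
that $\alpha$ induces on the $k$ simple factors commutes with the
transitive action of $J$, so it is determined by the image of one factor.
This leaves at most $k|\Aut(S)|^k\le|A|^3$ choices of $\alpha$, and proves
the claim.

\smallskip
At each of the $j$ stages there are consequently at least
$|A|^{t+4}-|A|^{t+3}\ge|A|^t$ choices of $f$ that preserve surjectivity.
We obtain at least $|A|^{tj}=Q^{t^2}$ epimorphisms $G\to L_j$.
\end{proof}

\subsection{The gap in the quadratic exponent}

We shall see that \eqref{eq:many} has probability at most
$Q^{-as^2+O(s)}$, so we must compare $a\log Q$ with $\kappa$. The use of
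image algebras in \eqref{eq:algebra} is taken from
\cite[Section~3.4]{SZ}, where a permutation module also appears. The
degree argument at the end is related to one of Isaacs and Robinson
\cite{IR}.

\begin{proposition}\label{prop:gap}
Every test pair satisfies $a\log Q>\kappa$.
\end{proposition}

\begin{proof}
For nonabelian $A$ this is clear from the choice of $\tau$. Let $A$ be
abelian, of characteristic $p$, so that
$Q=q^{\tau^2}=|\End_{\F_q}(A)|$.

For a finite $\F_p[\Gamma]$-module $W$, let $R_W$ be the image of
$\F_p[\Gamma]$ in $\End_{\F_p}(W)$. Suppose that $\Gamma$ acts
nontrivially on $W$, and that $W$ is self-dual in case $a=\frac12$. Then
\begin{equation}\label{eq:algebra}
 \kappa\le a\log|R_W|.
\end{equation}
Indeed, by Wedderburn's theorem each isomorphism type $V$ of constituent
contributes $\tau_V^2\log q_V$ to $\log|R_W|$. A nontrivial constituent
$V$ gives \eqref{eq:algebra} at once if $a_V\le a$. Otherwise $a=\frac12$
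and $a_V=1$, so $p\mid n$ and $V\not\simeq V^\vee$. Then $V^\vee$ is a
second constituent, and $\log|R_W|\ge2\kappa_V$. It now suffices to find
such a $W$ with $|R_W|<Q$.

Scalars commute with $\Gamma$, while $K\ne1$ and $K_\Gamma=1$. Hence some
Sylow subgroup $P$ of $K$ is not contained in $\F_q^\times$. The Frattini
argument gives $J=KN_J(P)$. By the existence part of the Schur--Zassenhaus
theorem, $N_J(P)$ contains a subgroup $\Gamma'\simeq\Gamma$ with
$J=K\Gamma'$. This subgroup acts nontrivially on $A$. Otherwise the image
of $J$ in $\Aut(A)$ would be $K$, and by coprimality $\Gamma$ would act
trivially on $A$, and hence on $K$. We regard $\Gamma'$-modules as
$\Gamma$-modules.

If $\F_p[\Gamma']\to\End_{\F_q}(A)$ is not onto, take $W=A|_{\Gamma'}$.

If it is onto, then $\overline A=A\otimes_{\F_q}\overline{\F}_p$ is
irreducible under $\Gamma'$. Since $p\nmid|\Gamma|$, its dimension $\tau$
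divides $|\Gamma|$ \cite[Theorems~3.11 and~15.13]{Isaacs}. By Clifford's
theorem for $P\normal P\Gamma'$, the $P$-module $\overline A$ is
semisimple, and $\Gamma'$ permutes its $k$ isotypic components
transitively. The common degree of the irreducible constituents divides
$\tau$. It also divides $|P|$ (if $P$ is a $p$-group, the degree is $1$).
By coprimality, the degree is $1$. Since $P$ is not scalar, we get
$2\le k\le\tau$. Let $W=\F_p^k$ be the permutation module on the isotypic
components. It is self-dual and reducible, with nontrivial action, and so
$|R_W|<p^{k^2}\le Q$.
\end{proof}

\subsection{Bounding the contribution of the test pairs}

\begin{proposition}\label{prop:error}
The probability that \eqref{eq:many} holds for some test pair is
negligible.
\end{proposition}

\begin{proof}
Let $\Omega$ be $\GL_\tau(q)$ in the abelian case and $\Aut(A)$ in the
nonabelian case. Then $|\Omega|\le Q$, and $\Omega$ contains $K$ and the
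image of $\Gamma$. All implied constants below are independent of the
pair.

\medskip\noindent\textbf{1. One pair.}
We apply Lemma~\ref{lem:H2} to the normal subgroup $N=A^j$ of
$L_j\rt\Gamma$, which has order $Q^t$ and quotient $J$. Since
$|J|\le Q|\Gamma|$ and $d(J)\le s+|\Gamma|$, part (c) gives
$h(J)\le Q^{O(s)}$.

If $A$ is abelian, Lemma~\ref{lem:H1} applied to $A^\vee$ gives
$|H^1(J,N^*)|\le Q^t$. An invariant alternating form on $N$ is determined
by $j(j+1)/2$ invariant pairings on $A$, and there are
$|\Hom_J(A,A^*)|=q^{2(1-a)}$ such pairings. Thus
\[
 |\Alt(N)^J|\le q^{(1-a)j(j+1)}\le Q^{(1-a)t^2+t}.
\]
In both cases, parts (a) and (b) of Lemma~\ref{lem:H2} now give
$h(L_j\rt\Gamma)\le Q^{(1-a)t^2+O(s)}$. By Proposition~\ref{prop:moment}
and Markov's inequality,
\[
 \Prob\bigl(|\Sur_\Gamma(X,L_j)|\ge Q^{t^2}\bigr)
 \le Q^{-t^2}h(L_j\rt\Gamma)\le Q^{-as^2+O(s)}.
\]

\medskip\noindent\textbf{2. All pairs.}
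Fix $Q$. In the abelian case there are at most $Q$ choices of $(q,\tau)$.
In the nonabelian case $Q$ determines $|A|$, and there are at most
$|A|^{|A|^2}\le Q$ multiplication tables. The pair is then specified by a
map $\Gamma\to\Omega$ and by $s$ elements of $\Omega$ that
$\Gamma$-generate $K$ modulo $\Inn(A)$. Up to isomorphism, there are
therefore at most $2Q^{1+|\Gamma|+s}=Q^{O(s)}$ pairs with this $Q$.

Group the pairs by the integer $M=Q^{2a}\ge Q$. Each $M$ arises from at
most two values of $(Q,a)$, and $M\ge M_0$ by Proposition~\ref{prop:gap}.
The total probability is at most $\sum_{M\ge M_0}M^{-s^2/2+O(s)}$, which
is negligible by \eqref{eq:sum}.
\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The assertions about $\kappa$, $\zeta$ and $C$ were checked at the start
of Section~\ref{sec:proof}. Each event $\cE_V$ implies $d_\Gamma(X)\ge r$.
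Since $X_\Gamma=1$ almost surely, Propositions~\ref{prop:many}
and~\ref{prop:error} give
\[
 0\le\Prob\bigl(d_\Gamma(X)\ge r\bigr)
   -\Prob\Bigl(\bigcup_{V\in\cI}\cE_V\Bigr)
 \le(e^{2\kappa}+1)^{-r^2/2+O(r)}.
\]
With Proposition~\ref{prop:main-term}, this yields
\[
 \Prob\bigl(d_\Gamma(X)\ge r\bigr)
 =Ce^{-\kappa r^2-\zeta r}\bigl(1+O(2^{-r})\bigr).
\]
It follows that
$\Prob(d_\Gamma(X)\ge r+1)\ll e^{-2\kappa r}\,\Prob(d_\Gamma(X)\ge r)$.
Since $e^{2\kappa}\ge2$, the same formula holds for
$\Prob(d_\Gamma(X)=r)$. So we may take $\eps=\log2$ in both statements.
Letting $r\to\infty$ gives $\Prob(d_\Gamma(X)=\infty)=0$.
\end{proof}

\end{document}
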